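\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\pagestyle{empty}

\textbf{Exact rf line shape of the dilute FFLO gas and a polarization threshold for negative detunings:} The Letter \cite{Letter} predicts that an oscillating Fulde-Ferrell-Larkin-Ovchinnikov (FFLO) order parameter produces rf weight at negative detunings, and regards this weight as a unique signature of the oscillations. The Comment \cite{Comment} objects to the mean-field approximation and leaves open whether rf spectroscopy can signal the 1D FFLO phase at all. The Reply \cite{Reply} defends the prediction as a qualitative principle, conditional on the oscillations being strong.

Later work includes an analytic mean-field rf spectrum of the soliton lattice \cite{Lutchyn}, time-dependent DMRG spectral functions \cite{Feiguin}, long-distance correlations \cite{LL} and threshold singularities \cite{Schlottmann}. Exact Green's functions are known for infinite lattice coupling \cite{Penc} and for a single minority atom \cite{Gamayun}. To our knowledge, none of these works determines the negative-detuning weight of the FFLO state beyond mean field.

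Here we do so for the Hubbard chain at any attraction $U<0$ in the limit of low filling, and for the continuum gas in the limit of strong attraction. The polarization is arbitrary. We obtain the full line shape of the unpaired atoms and a necessary and sufficient condition for weight at negative detunings. The ground state has FFLO oscillations at every partial polarization, but the weight appears only above a critical polarization, which is $1/5$ in the continuum.

The problem is the following. Take a ring of $L$ sites with hopping $t=1$, holding $N=N_\downarrow$ pairs and $M=N_\uparrow-N_\downarrow$ unpaired atoms. We choose $N$ odd and $M$ even, so that the ground state $\Psi$ is unique. Define
\begin{equation}
K=\frac{\pi N}{L},\qquad Q=\frac{\pi M}{L},\qquad P=\frac{Q}{Q+2K},\qquad r=\sqrt{1+(U/4)^2}.
\end{equation}
Thus $Q$ is the FFLO wave number, $P$ is the polarization, and $2r$ is the mass of a pair in units of the atomic band mass. The continuum gas, with $\hbar=2m=1$, is the case $r=1$. As in \cite{Letter}, the final hyperfine state is empty and noninteracting. The majority spectrum per unpaired atom is
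\begin{equation}
I(\delta)=\frac1M\sum_{k,f}|\langle f|c_{k\uparrow}|\Psi\rangle|^2\,\delta_{\rm D}(\delta-e_k-E_f+E_\Psi),
\end{equation}
where $e_k$ is the free dispersion and $\delta_{\rm D}$ is the Dirac function.

We first take the dilute limit, $L\to\infty$ at fixed $M$, $N$ and $\delta L^2$. We then let $N\to\infty$ at fixed $P$, rescaling lengths so that $K$ stays fixed. Let $W=\int_{\delta<0}I(\delta)\,d\delta$. We write $A\asymp B$ when $A/B$ lies between positive constants. The results are these.

(i) \textit{Line shape.} $I(\delta)$ is the probability distribution of
\begin{equation}
\delta=\kappa^2-2q\kappa+E/r. \label{det}
\end{equation}
Here $q$ is uniform on $[-Q,Q]$, while $\kappa$ and $E/r$ are the momentum and energy given to the pairs. They are independent of $q$, and their characteristic function is a Fredholm determinant on $[-K,K]$:
\begin{equation}
\chi(x,\tau)\equiv\langle e^{i\kappa x-iE\tau}\rangle=\det(1+V),\qquad
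V(p,p')=\frac1{\pi^2}\,{\rm P.V.}\!\int_{-\infty}^{\infty}\frac{g(k)/g(p)-1}{(k-p)(k-p')}\,dk, \label{fred}
\end{equation}
with $g(k)=e^{ikx-ik^2\tau/2}$. Equivalently, in terms of a Fresnel integral,
\begin{equation}
\int I(\delta)e^{-i\delta\tau}d\delta=\int_{-Q}^{Q}\frac{dq}{2Q}\int\frac{dx}{\sqrt{4\pi i\tau}}\,e^{i(x-2q\tau)^2/4\tau}\,\chi(x,\tau/r). \label{fresnel}
\end{equation}

(ii) \textit{Edge.} Let $\varepsilon(\kappa)=(K^2-\kappa^2)/2$ for $|\kappa|\le K$, continued with period $2K$. The support of $I$ begins exactly at $\delta_0=\min_\kappa[\kappa^2-2Q\kappa+\varepsilon(\kappa)/r]$. In particular,
\begin{equation}
\delta_0=\begin{cases}\dfrac{K^2}{2r}-\dfrac{2rQ^2}{2r-1}, & 2Q/K\le 2-1/r,\\[2mm]
K(K-2Q), & 2-1/r\le 2Q/K\le 2+1/r.\end{cases} \label{edge}
\end{equation}

(iii) \textit{Threshold.} $W>0$ if and only if $Q>Q_c=K\sqrt{2r-1}/(2r)$, that is,
\begin{equation}
P>P_c=\frac{\sqrt{2r-1}}{4r+\sqrt{2r-1}}. \label{Pc}
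\end{equation}
Above $P_c$, $W$ increases strictly with $P$, and it tends to $1/2$ as $P\to1$.

(iv) \textit{Onset.} As $P\downarrow P_c$, $W\asymp(P-P_c)^2$ on the lattice, where $r>1$. In the continuum, $W\asymp(P-1/5)^{11/8}$.

(v) \textit{Temperature.} Consider a thermal state of the dilute gas at fixed $M,N\ge1$, with $T$ far below the binding energy. As $TL^2\to\infty$ the FFLO oscillations disappear, but $W\to1/2$ at every polarization.

We begin the derivation with the one input that we take from the Bethe ansatz \cite{Takahashi,Essler}. The low-lying states consist of $M$ atoms with real momenta $q_i$ and $N$ bound pairs with momenta $p_j$. The respective energies are $-2\cos q\simeq-2+q^2$ and $-[U^2+16\cos^2(p/2)]^{1/2}\simeq-4r+p^2/(2r)$. Scattering is factorized, and an atom passes a pair without reflection. With $u=|U|/4$ and pair rapidities $\Lambda=O(p)$, the atom-pair and pair-pair amplitudes are
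\[
\frac{\sin q-\Lambda-iu}{\sin q-\Lambda+iu},\qquad \frac{\Lambda-\Lambda'-2iu}{\Lambda-\Lambda'+2iu}.
\]
In the dilute limit both tend to $-1$, and the pair size is negligible compared with $L$. The eigenfunctions, in terms of atom positions $x_i$ and pair positions $y_j$ in $[0,L)$, become
\begin{equation}
\Psi=D_q(x)\,D_p(y)\prod_{j<l}{\rm sgn}(y_l-y_j)\prod_{i,j}{\rm sgn}(y_j-x_i),\qquad
e^{iq_iL}=(-1)^N,\quad e^{ip_jL}=(-1)^{M+N-1}. \label{wf}
\end{equation}
Here $D_q$ and $D_p$ are normalized plane-wave Slater determinants. The energy is $\sum q_i^2+\sum p_j^2/(2r)$ up to a constant. The sign change of a pair across an atom was stressed in \cite{Feiguin,Baur}, and the mapping (\ref{wf}) is worked out for the continuum gas in \cite{Backert}.

The last product in (\ref{wf}) places a node of the pair wave function at each unpaired atom. The pair correlator therefore factorizes:
\begin{equation}
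\langle b^\dagger(x)b(0)\rangle\propto\rho_{\rm TG}(x)\,\big\langle(-1)^{\#\{i:\,0<x_i<x\}}\big\rangle. \label{pair}
\end{equation}
The first factor is the Tonks-Girardeau density matrix, which decays as $x^{-1/2}$. The second is the parity correlator of a Fermi sea with Fermi momentum $Q$, which behaves as a constant times $x^{-1/2}\cos Qx$ \cite{asym}. This gives the FFLO form $\cos(Qx)/x$ for all $0<P<1$.

Next we compute the rf matrix elements. At fixed $k$, the part of $c_{k\uparrow}\Psi$ in which a pair is broken has norm $O(L^{-1/2})$, because pairs have finite size. Only a bounded number of momenta $k$ contribute to a bounded range of $\delta L^2$, so this part drops out.

Removing an unpaired atom at $x$ leaves the quantization of the other $q_i$ unchanged. It therefore empties a single orbital $q$, with amplitude $e^{iqx}/\sqrt L$. It also leaves behind the factor $\sigma(x)=\prod_j{\rm sgn}(y_j-x)$, and the final pair momenta lie on a grid shifted by half a step. With $h=2\pi/L=2K/N$, write the initial and final pair momenta as
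\[
p_j=h\Big(\frac{N+1}2-j\Big),\qquad p'_j=p_j+hd_j,\qquad d_1\ge\dots\ge d_N,\quad d_j\in\mathbb Z+\tfrac12 .
\]
All other sign factors cancel in the overlap, and
\[
\frac1L\int_0^Le^{i(p-p')y}\,{\rm sgn}(y-x)\,dy=\frac{2i\,e^{i(p-p')x}}{L(p-p')}.
\]
Hence $\langle D_{p'}|\sigma(x)|D_p\rangle$ is $e^{-i\kappa x}$ times a Cauchy determinant, where $\kappa=\sum(p'_j-p_j)$. With $z_i=d_i-i$, its squared modulus is
\begin{equation}
w=\Big(\det\frac1{\pi(z_i+j)}\Big)^2=\frac{\prod_{i<j}(j-i)^2(z_i-z_j)^2}{\pi^{2N}\prod_{i,j}(z_i+j)^2}. \label{cauchy}
\end{equation}
These weights do not depend on $q$, and they sum to one because $\sigma^2=1$. Integration over $x$ sets $k=q-\kappa$. The detuning is $(q-\kappa)^2-q^2+E/r$ with $E=\sum(p_j'^2-p_j^2)/2$, which is (\ref{det}).

To obtain (\ref{fred}) we sum over final states by the method of \cite{Korepin,Zvonarev}. The Cauchy-Binet formula gives
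\[
\sum w\,e^{i\kappa x-iE\tau}=\det_{i,j}\Big[\frac{h^2}{\pi^2}\sum_k\frac{g(k)/g(p_i)}{(k-p_i)(k-p_j)}\Big],
\]
where $k$ runs over the shifted grid. For $g=1$ the matrix is the identity, by completeness. Subtract this case, set $G_p(k)=[g(k)/g(p)-1]/(k-p)$, and combine the points $k=p_j\pm s$. The matrix becomes $\delta_{ij}+hV_N(p_i,p_j)$, with
\[
V_N(p,p')=\frac h{\pi^2}\sum_{s=h/2,\,3h/2,\dots}\frac{G_p(p'+s)-G_p(p'-s)}{s}.
\]
The summand is jointly continuous and $O(s^{-2})$ at large $s$. Thus $V_N-V\to0$ uniformly on $[-K,K]^2$, and the determinants converge by Hadamard's bound. Dominated convergence shows that $V\to0$ uniformly as $(x,\tau)\to0$. By L\'evy's continuity theorem, the distribution of $(\kappa,E)$ converges to a probability distribution with characteristic function (\ref{fred}). Performing the Gaussian integral in (\ref{fresnel}) returns $\langle e^{-i\delta\tau}\rangle$. This proves (i).

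We now bound the energy of a final state. Put $n_i=d_i-\frac12$. Since $\sum_ip_id_i=\frac h2\sum_{i<j}(d_i-d_j)$,
\begin{equation}
\kappa=K+h\sum_in_i,\qquad E=\frac{h^2}2\Big[\sum_{i<j}|n_i-n_j|+\sum_id_i^2\Big]\ge\frac{hK}2\sum_i|n_i-\bar n|, \label{E}
\end{equation}
where $\bar n$ is the mean of the $n_i$. The inequality uses $\sum_j|n_i-n_j|\ge N|n_i-\bar n|$. Write $\bar n=m+\theta$ with $m\in\mathbb Z$ and $0\le\theta<1$, so that $\varepsilon(\kappa)=2K^2\theta(1-\theta)$. For every integer $n$,
\[
|n-\bar n|=\theta+(1-2\theta)(n-m)+2\theta\,(n-m-1)_++2(1-\theta)(m-n)_+ .
\]
Summing over $i$ and using (\ref{E}), we find
\begin{equation}
X\equiv E-\varepsilon(\kappa)\ge hK\sum_i\big[\theta\,(n_i-m-1)_++(1-\theta)(m-n_i)_+\big]\ge0. \label{X}
\end{equation}
Since $|q|\le Q$, this proves $\delta\ge\delta_0$, even at finite $N$. A second consequence of (\ref{E}) is
\begin{equation}
h\sum_i|n_i|\le 2E/K+|\kappa-K|. \label{small}
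\end{equation}

It remains to show that the states near this bound carry finite weight as $N\to\infty$. Write $(n_i)=(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$, with partitions $\lambda$ and $\mu$ of sizes $|\lambda|$ and $|\mu|$. The weights (\ref{cauchy}) are a case of the $zw$-measures on such sequences \cite{BO}, and similar sums underlie the form-factor approach to edge singularities \cite{Kitanine}. We derive the estimates that we need directly.

For a box of a Young diagram, let $c$ be its column index minus its row index, and let $H$ be its hook length. Define $R_\pm(\lambda)=\prod_{\Box\in\lambda}(c\pm\frac12)^2/H^2$. Then
\begin{equation}
w=Z_NR_+(\lambda)R_-(\mu)\prod_{\Box\in\lambda}\Big(\frac{N+c}{N+c+\frac12}\Big)^2\prod_{\Box\in\mu}\Big(\frac{N+c}{N+c-\frac12}\Big)^2
\prod_{i,l}\Big[1+\frac{\lambda_i\mu_l}{D_{il}(D_{il}+\lambda_i+\mu_l)}\Big]^{-2}, \label{exact}
\end{equation}
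where $D_{il}=N+1-i-l$ and the last product runs over nonzero parts.

To check (\ref{exact}), first take $\mu=\emptyset$. By the hook-content formula, $\lambda$ multiplies $\prod_{i<j}(z_i-z_j)$ by $\prod_\Box(N+c)/H$. Each box also multiplies $\prod_j|z_i+j|^{-1}$ by $|c+\frac12|/(N+c+\frac12)$, since this product telescopes. The case $\lambda=\emptyset$ follows by reflection, which exchanges $\pm\frac12$. When both partitions are present, the factors $z_i-z_j$ that join a row of $\lambda$ to a row of $\mu$ give the last product. The prefactor is (\ref{cauchy}) for empty partitions:
\[
Z_N=\prod_{j=0}^{N-1}\Big[\frac{j!^2}{\Gamma(j+\frac12)\Gamma(j+\frac32)}\Big]^2\asymp N^{-1/2},
\]
because the bracket is $1-1/(4j)+O(j^{-2})$.

Fix $\eta>0$. Suppose that at least $\eta N$ of the $n_i$ vanish and that $|\lambda|+|\mu|\le2N$. Then $N+c$ and $D_{il}$ exceed $\eta N$. The logarithms of the three products in (\ref{exact}) are bounded by constants times $|\lambda|/N$, $|\mu|/N$ and $|\lambda||\mu|/N^2$. Therefore
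\begin{equation}
w\asymp N^{-1/2}R_+(\lambda)R_-(\mu). \label{west}
\end{equation}
Cauchy's identity for Schur functions reads $\sum_\lambda\xi^{|\lambda|}\prod_\Box(c+z)^2/H^2=(1-\xi)^{-z^2}$. It gives $\sum_{|\lambda|\le n}R_\pm(\lambda)=(\frac54)_n/n!\asymp n^{1/4}$. For fixed $0<\alpha,\beta\le K/2$ and large $N$, we obtain
\begin{equation}
{\rm Prob}\{h|\lambda|\le\alpha,\ h|\mu|\le\beta\}\asymp(\alpha\beta)^{1/4}, \label{corner}
\end{equation}
with constants independent of $\alpha$ and $\beta$. The state with empty partitions has $E=K^2/(2N)$, and each box adds $hK+h^2(c\pm\frac12)$. The states in (\ref{corner}) thus satisfy
\begin{equation}
\kappa=K+h|\lambda|-h|\mu|,\qquad E=Kh(|\lambda|+|\mu|)+O(h^2|\lambda|^2+h^2|\mu|^2)+O(1/N). \label{lin}
\end{equation}
In particular, $(\kappa,E)=(K,0)$ lies in the support of the limiting distribution.

To reach the rest of the curve $E=\varepsilon(\kappa)$, we add particle-hole pairs to these states. Let $F(z)=\prod_i(z-z_i)/(z+i)$. By (\ref{cauchy}), moving a particle from $z$ to $z'$ multiplies $w$ by $|F(z')/[(z'-z)F'(z)]|^2$. Take $z$ at least $\eta N$ inside the occupied interval, and $z'=O(N)$ at least $\eta N$ outside it. For empty partitions, each factor of $F(z')$ is $1+O(1/N)$, so $|F(z')|\asymp1$. Also, for $z=z_i$,
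\[
|F'(z_i)|=2\prod_{j=1}^{i-1}\frac j{j-\frac12}\prod_{j=1}^{N-i}\frac j{j+\frac12}\asymp\Big(\frac i{N-i}\Big)^{1/2}\asymp1 .
\]
Partitions with $|\lambda|+|\mu|\le\eta N/2$ change these estimates only by bounded factors. So do finitely many earlier moves, provided all the points involved are $\eta N$ apart.

Each move therefore costs a factor $\asymp N^{-2}$. This is compensated by the $\asymp N^2$ choices of $z$ and $z'$ in arbitrarily small fixed momentum windows. Together with (\ref{corner}), this shows that the support contains the momentum and energy of every finite set of particle-hole pairs added to $(K,0)$. The support is closed. It therefore includes any number of transfers between the Fermi points $\pm K$, combined with one transfer from the interior to $K$. These states trace out the whole curve $E=\varepsilon(\kappa)$, so the spectrum reaches $\delta_0$.

The function minimized in (ii) is convex: its pieces have second derivative $2-1/r>0$, and its slope jumps upward at the cusps. Minimizing it on $[0,K]$ gives (\ref{edge}) in the stated ranges. This proves (ii).

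The edge $\delta_0$ decreases with $Q$ and changes sign at $Q_c$, which lies in the first range of (\ref{edge}). This gives (\ref{Pc}). Averaging (\ref{det}) over $q$ yields
\begin{equation}
W=\frac12\Big\langle\Big(1-\frac{\kappa^2+E/r}{2Q|\kappa|}\Big)_+\Big\rangle .
\end{equation}
The distribution of $(\kappa,E)$ does not depend on $Q$, so $W$ increases strictly once it is positive. Its limit at large $Q/K$ is $\frac12{\rm Prob}\{\kappa\ne0\}$. Now $\chi(x,0)$ is the parity correlator of a Fermi sea, which tends to zero at large $x$. By Wiener's theorem the distribution of $\kappa$ has no point masses, and the limit is $\frac12$. This proves (iii).

For (iv), let $f(s)$ be the probability that $\delta<0$ at $q=Q_c+s$. Reflection symmetry gives $W=Q^{-1}\int_0^{Q-Q_c}f(s)\,ds$. For $0\le\kappa\le K$, completing the square in (\ref{det}) gives
\begin{equation}
\delta=\Big(1-\frac1{2r}\Big)(\kappa-\kappa_*)^2+\frac Xr-2s\kappa,\qquad\kappa_*=\frac K{\sqrt{2r-1}}. \label{square}
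\end{equation}

Suppose first that $r>1$. Then $\kappa_*<K$, and $2q<K$ for small $s$, so $\delta>0$ unless $0\le\kappa\le K$. By (\ref{square}), the event $\delta<0$ contains one box of the form $|\kappa-\kappa_*|\le C\sqrt s$, $X\le Cs$, and is contained in another with a larger $C$.

To estimate the weight of such a box, let $\ell$ be the length of the first column of $\mu$, and let $\tilde\mu$ be $\mu$ without that column. Near $\kappa_*$ we have $m=-1$, with $\theta$ bounded away from $0$ and $1$. Equation (\ref{X}) then bounds $X$ from below by a constant times $h(|\lambda|+|\tilde\mu|)$. A matching upper bound holds up to $O(1/N)$. Indeed, $X=K^2/(2N)$ when $\lambda=\tilde\mu=\emptyset$, and each box changes $\kappa$ and $E$ by $O(h)$. For small $X$ it follows that $\ell/N$ stays away from $0$ and $1$, so (\ref{west}) applies. Separating the first column gives
\[
R_-(\mu)=\Big[\frac{(\frac12)_\ell}{\ell!}\Big]^2R_+(\tilde\mu)\prod_i\Big(1+\frac{\tilde\mu_i}{\ell-i+1}\Big)^{-2}\asymp\frac{R_+(\tilde\mu)}N .
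\]
For given $\lambda$ and $\tilde\mu$, an interval of $\kappa$ of length $\asymp\sqrt s$ allows $\asymp N\sqrt s$ values of $\ell$. The sums over $\lambda$ and $\tilde\mu$ each give $\asymp(Ns)^{1/4}$. Hence
\[
f(s)\asymp N\sqrt s\cdot N^{-3/2}\cdot(Ns)^{1/2}=s,
\]
and $W\asymp(Q-Q_c)^2$.

For $r=1$, the point $\kappa_*$ coincides with the cusp at $K$, and $q=K/2+s$. A negative detuning requires $0<\kappa<K+2s$. Equations (\ref{det}) and (\ref{square}) then force $|\kappa-K|$ and $E$ to be $O(\sqrt s)$. By (\ref{small}), $h|\lambda|$ and $h|\mu|$ are $O(\sqrt s)$ too. When (\ref{lin}) is inserted into (\ref{det}), the terms $Kh|\mu|$ cancel, leaving
\[
\delta=2K(h|\lambda|-s)+O(h^2|\lambda|^2+h^2|\mu|^2)+O(s^{3/2})+O(1/N).
\]
Thus $\delta<0$ implies $h|\lambda|\le Cs$ and $h|\mu|\le C\sqrt s$ for some $C$. Conversely, these inequalities with a small enough $C$ imply $\delta\le-Ks$. Equation (\ref{corner}) gives $f(s)\asymp s^{1/4}s^{1/8}$, so $W\asymp(Q-Q_c)^{11/8}$. Since $P-P_c\asymp Q-Q_c$, this proves (iv).

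For (v), note that (\ref{det}) and the overlap $\det[h/(\pi(p'_i-p_j))]$ hold for any initial state (\ref{wf}). As $TL^2\to\infty$, the momenta divided by $\sqrt T$ become independent centered Gaussians, and $|p_i-p_j|/h\to\infty$ in probability. For fixed shifts $p'_j-p_j=hd_j$, now unordered, the squared overlap tends to $\prod_j(\pi d_j)^{-2}$. These limits sum to one, so no weight is lost. The $d_j$ thus become independent of each other and of the momenta, and
\[
\frac{\delta}{\sqrt T}=h\sum_jd_j\,\frac{p_j/r-2q}{\sqrt T}+o(1).
\]
For given $d_j$ the limit is a centered Gaussian with nonzero variance. Hence $W\to\frac12$. In the same limit the atom positions become independent and uniform. The oscillating factor in (\ref{pair}) turns into $(1-2x/L)^M$, which is positive and monotonic for $0\le x<L/2$. This proves (v).

These results have a simple interpretation. The rf pulse removes an atom from a node but leaves the node behind. The empty node is a dark soliton of the pair gas, with energy $\varepsilon(\kappa)/r$. A negative detuning is possible only if the outgoing atom can pay for the soliton by slowing down. Equation (\ref{Pc}) is thus a Landau criterion with recoil, related to the one for mobile impurities \cite{Lychkovskiy}. In the continuum it requires the Fermi velocity $2Q$ of the atoms to exceed the sound velocity $K$ of the pairs. In the second range of (\ref{edge}), the edge lies at $k=Q-K=k_{F\uparrow}-2k_{F\downarrow}$, where weak bands were seen numerically in \cite{Feiguin}.

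Within the local density approximation, which is a further approximation, the criterion extends to a trap $v(x)$. Locally $Q^2=\mu_a-v$ and $K^2=4r(\mu_p-v)$, where $\mu_a$ and $2\mu_p$ are the atom and pair chemical potentials measured from their band bottoms. The condition $Q>Q_c$ becomes $\mu_a-v>(2-1/r)(\mu_p-v)$. It holds somewhere in the mixed region exactly when $\mu_a>\mu_p$. Of the two known shell structures \cite{Orso}, negative detunings therefore accompany the one with fully polarized wings. The examples in \cite{Letter} have such wings, although their fillings are not low.

It is left for further work to bound the corrections at finite filling, where we expect weak tails to round the threshold, and to include final-state interactions. In the dilute limit, the question raised in \cite{Comment} has a positive answer. Without the atom-pair sign factors in (\ref{wf}), the bulk thermodynamics would be the same, but the unpaired atoms would give a sharp line at $\delta=0$. The whole line shape (\ref{fresnel}) is thus produced by the nodes, and its edge determines $Q$ once $K$ is known. Weight at negative detunings, however, is neither necessary nor sufficient for FFLO oscillations. In the ground state it appears precisely for $P>P_c$.

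\end{document}
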